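# Unirationality of fiber products of semi-stable elliptic surfaces with vanishing third Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every desingularized fiber product of semi-stable elliptic surfaces with vanishing third Betti number is shown to be unirational. This answers questions of Schoen and shows that his non-liftable Calabi-Yau spaces, which occur in thirteen characteristics between $2$ and $9001$, are all unirational. The parametrization passes through the symmetric square of a Drinfeld modular curve.

**Contents**

1. Introduction
2. Notations
3. Abelian surfaces with four places of bad reduction
4. An equation for Drinfeld modular curves of cubic level
5. The symmetric square
6. Proofs of the unirationality theorems
7. Chow groups
8. Calabi-Yau threefolds and other fiber products

## 1. Introduction

Let $Y$ and $Y'$ be non-isotrivial, semi-stable elliptic surfaces with section over a common base curve $X$, defined over an algebraically closed field $k$ of characteristic $p>0$. Write $W$ for the smooth projective threefold obtained by blowing up the nodes of $Y\times_XY'$. Schoen [Sch] classified those $W$ with $h^3(W,\mathbb Q_l)=0$. There are infinitely many for each
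$$p\in\{2,3,5,7,11,17,29,31,41,73,251,919,9001\},$$
and none in other characteristics. When $Y$ and $Y'$ are rational, $W$ is birational to a Calabi-Yau algebraic space which does not lift to characteristic zero.

These threefolds are simply connected and their $l$-adic cohomology is spanned by algebraic cycles. Thus they are three dimensional analogues of the supersingular surfaces whose unirationality was proposed by Shioda [Sh]. Schoen asked if they are unirational, or at least uniruled, and if their nullhomologous one cycles are rationally trivial [Sch, §12]. We answer these questions.

**Theorem 1.1.** *Suppose that $h^3(W,\mathbb Q_l)=0$. Then*

*(i) $W$ is unirational.*

*(ii) $CH_0(W)\simeq\mathbb Z$, and the Chow motive of $W$ with rational coefficients is $\mathbf 1\oplus\mathbb L^{\oplus b}\oplus(\mathbb L^2)^{\oplus b}\oplus\mathbb L^3$, where $b=h^2(W,\mathbb Q_l)$.*

*(iii) The cycle class map $CH^2(W)\to\prod_lH^4(W,\mathbb Z_l(2))$ is injective. Here $l$ runs over all primes, including $p$.*

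Part (i) is a special case of a result which holds in every positive characteristic.

**Theorem 1.2.** *Let $k=\bar{\mathbb F}_p$ and let $A$ be a semi-stable abelian surface over $k(t)$ with exactly four places of bad reduction. Suppose that the $k(t)/k$-trace of $A$ is zero and that $A$ is not isogenous to the square of an elliptic curve. Then a threefold fibered over $\mathbb P^1_k$ with generic fiber $A$ is unirational.*

Both theorems are deduced from the following property of Drinfeld modular curves.

**Theorem 1.3.** *Let $N\in\mathbb F_q[T]$ be a product of three distinct monic linear polynomials and let $k=\bar{\mathbb F}_q$. A threefold fibered over $\mathbb P^1_k$ whose generic fiber is the symmetric square of the Drinfeld modular curve $X_0(N)$ is unirational.*

The condition $h^3(W,\mathbb Q_l)=0$ means that $X=\mathbb P^1$ and that $Y$ and $Y'$ have the same four places of bad reduction but are not isogenous [Sch, 3.2]. Because the four places agree, one curve $X_0(N)$ parametrizes both generic fibers. Because there is no isogeny, its symmetric square dominates their product. The modularity needed for this step is the subject of §3.

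In §4 we show that $X_0(N)$ is dominated by the curve
$$(x-t)(x-\lambda)(x-\lambda^q)=N(x).$$
The main step is in §5. Two points of this curve involve the pairs $(\lambda,\lambda^q)$ and $(\mu,\mu^q)$. A birational change of variables regroups them as $(\lambda,\mu)$ and $(\lambda^q,\mu^q)$. Up to Frobenius the two equations then become linear in $\lambda+\mu$ and $\lambda\mu$, and can be solved. The theorems are proved in §§6 and 7. In §8 we show that the hypotheses of Theorem 1.2 cannot be dropped.

The change of variables is a form of a known identity. For $N=T(T-1)(T-c)$ the discriminant of $(T-z_1)(T-z_2)(T-z_3)-N(T)$ is the polynomial with which Kontsevich [Ko] described Hecke operators on $\mathbb P^1$ with four marked points (cf. [GMRS]). Kontsevich and Odesskii expressed the associativity of this kernel, in characteristic zero, as a birational map between two curves of genus one [Ko-Od, Example 2.2.3]. We give a direct construction valid in all characteristics and establish the symmetry that we need. The new point is that restricting this identity to the graph of Frobenius yields unirationality.

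Among earlier non-liftable threefolds, Hirokado's [Hi] is unirational by construction and Schröer's [Schr] are swept out by unirational $K3$ surfaces. Zou [Zo] has recently proved that supersingular $K3$ surfaces of Artin invariant at most $9$ are unirational, while Church [Ch] has shown that Shioda's question has a negative answer for surfaces in general. These results do not decide the question for $W$, which is fibered in generically ordinary abelian surfaces.

## 2. Notations

Except in the proof of Theorem 1.1, $k=\bar{\mathbb F}_p$.

$q=$ a power of $p$.

$l=$ a prime, different from $p$ unless the contrary is stated.

$K_0=\mathbb F_q(t)$ and $K=k(t)$, with absolute Galois groups $G_{K_0}\supset G_K$.

$a_1,a_2,a_3=$ distinct elements of $\mathbb F_q$.

$S=\{a_1,a_2,a_3,\infty\}\subset\mathbb P^1$.

$I_s\subset G_K$ is an inertia group at $s\in S$.

$N(T)=(T-a_1)(T-a_2)(T-a_3)$.

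$X_0(N)=$ the smooth compactification of the coarse moduli curve over $K_0$ of rank two Drinfeld $\mathbb F_q[T]$-modules with a submodule isomorphic to $\mathbb F_q[T]/(N)$. The structure map sends $T$ to $t$.

$J=$ the Jacobian of $X_0(N)$.

$V(B)=$ the $l$-adic Tate module of an abelian variety $B$, tensored with $\bar{\mathbb Q}_l$.

$Q_\lambda(T)=(T-t)(T-\lambda)(T-\lambda^q)-N(T)$, a polynomial of degree two in $T$.

$C=$ the curve over $K$ defined by $Q_\lambda(x)=0$ in the $(\lambda,x)$-plane.

$\mathbb L=$ the Lefschetz motive.

$H^i(W,\mathbb Z_p(2))=\varprojlim_nH^{i-2}(W,W_n\Omega^2_{\log})$, the logarithmic de Rham-Witt cohomology.

A variety is *unirational* if it is the target of a dominant rational map from a projective space. The map may be inseparable.

## 3. Abelian surfaces with four places of bad reduction

**Proposition 3.1.** *Let $A$ be as in Theorem 1.2. Choose the coordinate $t$ so that $\infty$ is a place of bad reduction, and let $a_1,a_2,a_3$ be the other three. For suitable $q$ there is a surjective homomorphism $J_K\to A$.*

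We use two known results. The first is the theorem of Zarhin and Mori [MB, XII]: for abelian varieties $B,B'$ over $K_0$, the $G_{K_0}$-module $V(B)$ is semi-simple, and
$$\operatorname{Hom}(B,B')\otimes\bar{\mathbb Q}_l\simeq\operatorname{Hom}_{G_{K_0}}(V(B),V(B')).\tag{3.1}$$
The second is modularity over function fields, in the following form.

**Theorem 3.2** (Deligne, Jacquet-Langlands, Drinfeld). *Let $U$ be an irreducible, two dimensional, continuous $\bar{\mathbb Q}_l$-representation of $G_{K_0}$, unramified outside $S$. Suppose that its restriction to the decomposition group at each $s\in S$ is a ramified extension*
$$0\to\bar{\mathbb Q}_l(1)\to U\to\bar{\mathbb Q}_l\to0.$$
*Then $U$ is a direct summand of $V(J)$.*

Indeed, $(\det U)(-1)$ is unramified everywhere and trivial at $\infty$, hence trivial. Thus $U$ corresponds to a cuspidal automorphic representation of $PGL_2$ which is Steinberg at the places of $S$ and unramified elsewhere ([De2, §9], [Ja-La, §12]; see also [La]). Drinfeld's reciprocity law [Dr, Theorem 2] then places $U$ in $V(J)$. For elliptic curves, which suffice for Theorem 1.1, this is the usual modular parametrization [Ge-Re, §8].

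*Proof of Proposition 3.1.* Take $q$ so large that the $a_i$ lie in $\mathbb F_q$, that $A$ is defined over $K_0$, and that the toric parts of the four bad fibers are split. Put $V=V(A)$. It is semi-simple for $G_{K_0}$, and hence for the normal subgroup $G_K$. Since the trace of $A$ vanishes, $A(K)$ is finitely generated by the Lang-Néron theorem. Thus $V^{G_K}=0$. By semi-stability each $I_s$ acts tamely, and a generator $\gamma$ of the tame quotient satisfies $(\gamma-1)^2=0$ [Gr, §3].

For a representation $U$ of $G_K$ which is tame and unramified outside $S$, write $d_s(U)$ for the codimension of $U^{I_s}$. Write $h^i(U)$ for the Betti numbers of the direct image of $U$ on $\mathbb P^1_k$. The Euler characteristic formula [Mi, V.2.12] reads
$$h^0(U)-h^1(U)+h^2(U)=2\dim U-\sum_{s\in S}d_s(U).\tag{3.2}$$
If $U$ is a $G_K$-submodule of $V$, then $h^0(U)=h^2(U)=0$ and $d_s(U)\le\frac12\dim U$. As $|S|=4$, formula (3.2) forces
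$$d_s(U)=\tfrac12\dim U\qquad\text{for every }s\in S.\tag{3.3}$$
In particular every such $U$ has even dimension, and $A$ has purely toric reduction at each point of $S$.

Now $\gamma$ has two Jordan blocks of size two on $V$. On $\Lambda^2V$ its blocks have sizes $3,1,1,1$, so $d_s(\Lambda^2V)=2$. The $G_K$-module $\Lambda^2V$ is self-dual, and (3.2) gives $2h^0(\Lambda^2V)\ge12-8$. Hence $V$ carries two independent invariant bilinear forms. By Schur's lemma it is reducible over $G_K$, and by (3.3) it is a sum of two irreducible modules of dimension two.

The two dimensional $G_K$-submodules of $V$ therefore form either a set of two points or a projective line. In both cases the square of a lift of Frobenius fixes one of them. After replacing $q$ by $q^2$, semi-simplicity gives a decomposition $V=U_1\oplus U_2$ into irreducible $G_{K_0}$-modules of dimension two.

Since the reduction at $s$ is split toric, the decomposition group acts on $V^{I_s}$ by the cyclotomic character and acts trivially on $V/V^{I_s}$ [Gr, §2]. Together with (3.3) this shows that $U_1$ and $U_2$ satisfy the hypotheses of Theorem 3.2. By (3.1) the images of the homomorphisms $J\to A$ generate $A$.

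If $A$ is simple over $K$, any non-zero homomorphism $J_K\to A$ is surjective. Otherwise $A$ is isogenous to $E\times E'$ for non-isogenous elliptic curves $E$ and $E'$, each of which is a quotient of $J_K$. The image of the resulting map $J_K\to E\times E'$ surjects onto both factors, so it cannot be an elliptic curve. The map is thus surjective, and we compose it with an isogeny to $A$. $\square$

## 4. An equation for Drinfeld modular curves of cubic level

It is known that $X_0(N)$ is hyperelliptic when $N$ has degree three [Schw]. We need the following explicit statement.

**Proposition 4.1.** *(i) $C$ is geometrically integral and $[K(C):K(\lambda)]=2$.*

*(ii) There is a dominant rational map $C\dashrightarrow X_0(N)_K$.*

*Proof.* (i) The polynomial $Q_\lambda(x)\in k[t,\lambda,x]$ has degree one in $t$. Its two coefficients are relatively prime, because $N(x)$ is prime to $(x-\lambda)(x-\lambda^q)$. It is therefore irreducible, and by Gauss's lemma it remains so in $K[\lambda,x]$ and in $K(\lambda)[x]$. At $(\lambda,x)=(a_1,a_1)$ it vanishes and has linear term $-N'(a_1)(x-a_1)$. So the integral curve $C$ has a smooth $K$-rational point, and is geometrically integral.

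(ii) We construct a Drinfeld module with level structure over $K(C)$. Factor
$$Q_\lambda(T)=(T-x)P(T)$$
with $P$ linear. Since $Q_\lambda(\lambda)=-N(\lambda)\ne0$, we have $x\neq\lambda$. Hence there are $g,\Delta\in K(C)$ with
$$P(T)=g\,(T-\lambda^q)+\Delta\,(T-x^q).$$
Here $\Delta\ne0$, because $Q_\lambda(\lambda^q)=-N(\lambda^q)\ne0$. Define non-zero elements
$$v_i=\frac{a_i-x}{a_i-\lambda},\qquad i=1,2,3.$$
As $a_i^q=a_i$, evaluation of $Q_\lambda$ at $a_i$ yields
$$a_i-t=\frac{(a_i-x)P(a_i)}{(a_i-\lambda)(a_i-\lambda^q)}=g\,v_i+\Delta\,v_i^{q+1}.\tag{4.1}$$

Let $\phi$ be the rank two Drinfeld module with $\phi_T(w)=tw+gw^q+\Delta w^{q^2}$. The roots of $w^q=v_iw$ form a one dimensional $\mathbb F_q$-vector space. By (4.1), $\phi_T$ acts on it as multiplication by $a_i$. The sum of these three spaces is a submodule isomorphic to $\mathbb F_q[T]/(N)$ and defined over $K(C)$. This gives a $K(C)$-point of $X_0(N)$.

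Suppose that this point were algebraic over $K$. Over an algebraic closure of $K(C)$, the module $\phi$ with its level structure would then be isomorphic to one defined over $\bar K$. An isomorphism $w\mapsto cw$ multiplies every $v_i$ by $c^{q-1}$, so the ratios $v_i/v_j$ would lie in $\bar K$. However,
$$\frac{v_1-v_2}{v_1-v_3}=\frac{(a_1-a_2)(\lambda-a_3)}{(a_1-a_3)(\lambda-a_2)}$$
is transcendental over $K$. Hence the point defines a dominant map. $\square$

## 5. The symmetric square

Write $L$ for the function field of $C\times_KC$, and $(\lambda,x)$, $(\mu,y)$ for the coordinates on the two factors. By Proposition 4.1(i), $L$ has degree four over the purely transcendental field $k(t,\lambda,\mu)$, and is generated by $x$ and $y$ subject to
$$N(x)=(x-t)(x-\lambda)(x-\lambda^q),\qquad N(y)=(y-t)(y-\mu)(y-\mu^q).$$
Let $\sigma$ be the involution of $L$ over $K$ which exchanges $(\lambda,x)$ and $(\mu,y)$. Set
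$$F=k(\lambda,\mu),\qquad m(T)=(T-\lambda)(T-\mu),\qquad \tilde m(T)=(T-\lambda^q)(T-\mu^q).$$

**Proposition 5.1.** *There are elements $u,\xi,\eta\in L$ such that*

*(i) $\xi$ and $\eta$ are each transcendental over $F$, and $L=F(\xi,\eta)$.*

*(ii) $N(\xi)=(\xi-u)\,m(\xi)$ and $N(\eta)=(\eta-u)\,\tilde m(\eta)$.*

*(iii) $u$, $\xi$ and $\eta$ are fixed by $\sigma$.*

**Corollary 5.2.** *The elements $u,\xi,\eta$ are algebraically independent over $k$, and*
$$k(u,\xi,\eta)\subset L^\sigma\subset k(u^{1/q},\xi^{1/q},\eta^{1/q}).$$

*Proof.* Put $L_0=k(u,\xi,\eta)$. By (iii), $L_0\subset L^\sigma$. Since $N$ is prime to $m$ and to $\tilde m$, (ii) expresses $u$ as a rational function of degree two over $F$ in $\xi$, and also as one of degree two in $\eta$. It follows that $\eta\ne\xi^q$. Again by (ii),
$$\tilde m(\eta)=\frac{N(\eta)}{\eta-u},\qquad \tilde m(\xi^q)=m(\xi)^q=\left(\frac{N(\xi)}{\xi-u}\right)^q.$$
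The denominators are non-zero, since $N(\xi)N(\eta)\neq0$ by (i). So the monic quadratic $\tilde m$ takes values in $L_0$ at two distinct elements of $L_0$. Its coefficients therefore lie in $L_0$.

The field $L_1=L_0(\lambda^q,\mu^q)$ has degree at most two over $L_0$, and $\sigma$ acts non-trivially on it. Hence $L_1^\sigma=L_0$. By (i), $L=k(\lambda,\mu,\xi,\eta)$, so $L^q\subset L_1$. This gives $(L^\sigma)^q\subset L_0$, which is the second inclusion. It also shows that $L_0$ has transcendence degree three, so its three generators are algebraically independent. $\square$

The elements $\xi$ and $\eta$ come from a Bézout identity. Write $\bar y\in L$ for the root of $Q_\mu$ other than $y$.

**Lemma 5.3.** *The polynomials $(T-\lambda^q)(T-\bar y)$ and $(T-\mu)(T-x)$ are relatively prime. There are $\kappa,\kappa'\in L^*$ with $\kappa+\kappa'=1$, and $\xi,\eta\in L$, each transcendental over $F$, such that*
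$$N(T)=\kappa\,(T-\xi)(T-\lambda^q)(T-\bar y)+\kappa'\,(T-\eta)(T-\mu)(T-x).\tag{5.1}$$

We first deduce the proposition and then prove the lemma.

*Proof of Proposition 5.1.* Take $\xi$ and $\eta$ from the lemma. Note that $\xi\ne\eta$, for otherwise (5.1) would give $N(\xi)=0$.

(i) The quadratics $(T-\xi)(T-\lambda^q)$ and $(T-\eta)(T-\mu)$ are relatively prime and have coefficients in $F(\xi,\eta)$. There is a unique way to write $N$ as a combination of them with multipliers of degree at most one. By (5.1) these multipliers are $\kappa(T-\bar y)$ and $\kappa'(T-x)$. Hence $x,\bar y\in F(\xi,\eta)$. The equation $Q_\lambda(x)=0$ shows that $t$ lies in this field. Then so does $y$, the remaining root of $Q_\mu$.

(ii) Since $N$ does not vanish at $\lambda,\lambda^q,\mu$ or $\mu^q$, we have $x\notin\{\lambda,\lambda^q\}$ and $\bar y\notin\{\mu,\mu^q\}$. Define non-zero elements
$$\alpha=\frac{\xi-\lambda}{x-\lambda},\qquad\beta=\frac{\eta-\mu^q}{\bar y-\mu^q}.$$
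Evaluate (5.1) at $x$ and at $\bar y$, and compare with $Q_\lambda(x)=0$ and $Q_\mu(\bar y)=0$. The result is
$$x-t=\kappa\,(x-\bar y)(1-\alpha),\qquad\bar y-t=-\kappa'\,(x-\bar y)(1-\beta).$$
Subtract, and divide by $x-\bar y$, which is non-zero by the lemma. As $\kappa+\kappa'=1$, we obtain
$$\kappa\alpha+\kappa'\beta=0.\tag{5.2}$$
Next evaluate (5.1) at $\xi$ and at $\eta$:
$$\frac{N(\xi)}{m(\xi)}=\kappa'\,(\xi-\eta)(1-\alpha^{-1}),\qquad\frac{N(\eta)}{\tilde m(\eta)}=-\kappa\,(\xi-\eta)(1-\beta^{-1}).$$
By (5.2) the difference of these two expressions is
$$(\xi-\eta)\left(1-\frac{\kappa\alpha+\kappa'\beta}{\alpha\beta}\right)=\xi-\eta.$$
Thus (ii) holds with
$$u:=\xi-\frac{N(\xi)}{m(\xi)}=\eta-\frac{N(\eta)}{\tilde m(\eta)}.\tag{5.3}$$

(iii) Consider the group $(L[T]/(N))^*/L^*$, written additively, on which $\sigma$ acts through the coefficients. For $z\in L-\{a_1,a_2,a_3\}$ let $[z]$ denote the class of $T-z$. This applies to $x$, $y$ and $\bar y$, since $Q_\lambda$ and $Q_\mu$ do not vanish at any $a_i$. Reducing (5.1) and the factorization of $Q_\mu$ modulo $N$ gives
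$$[\xi]+[\lambda^q]+[\bar y]=[\eta]+[\mu]+[x],\qquad[t]+[\mu]+[\mu^q]=[y]+[\bar y].$$
Eliminating $[\bar y]$, we find
$$[\xi]-[\eta]=[x]+[y]-[t]-[\lambda^q]-[\mu^q].$$
The right hand side is fixed by $\sigma$. Consequently $(T-\xi)(T-\sigma\eta)$ and $(T-\sigma\xi)(T-\eta)$ are proportional modulo $N$. Both are monic of degree two and $N$ has degree three, so they are equal. Since $\xi\ne\eta$, it follows that $\sigma\xi=\xi$ and $\sigma\eta=\eta$. Finally $\sigma$ fixes the coefficients of $m$, so it fixes $u$ by (5.3). $\square$

*Proof of Lemma 5.3.* We specialize $t$ to the roots of $N$. Fix $i$ and let $\mathcal O=F[[t-a_i]]$. Modulo the maximal ideal of $\mathcal O$,
$$Q_\lambda(T)\equiv(T-a_i)R_\lambda(T),\qquad R_\lambda(T)=(T-\lambda)(T-\lambda^q)-\frac{N(T)}{T-a_i}.$$
Because $\lambda$ is transcendental over $k$, the polynomial $R_\lambda$ has degree exactly one and does not vanish at $a_i$, $\lambda$ or $\lambda^q$. Denote its root by $r_\lambda$, and define $r_\mu$ in the same way.

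By Hensel's lemma $Q_\lambda$ and $Q_\mu$ split over $\mathcal O$. As $[L:F(t)]=4$, any choice of one root of each defines an $F(t)$-embedding $L\to F((t-a_i))$. So there are two embeddings for which, respectively,
$$\text{(a)}\quad(x,\bar y)\equiv(a_i,r_\mu),\qquad\qquad\text{(b)}\quad(x,\bar y)\equiv(r_\lambda,a_i).$$
In both cases the monic quadratics $(T-\lambda^q)(T-\bar y)$ and $(T-\mu)(T-x)$ have relatively prime reductions, so their resultant is a unit of $\mathcal O$. In particular they are relatively prime over $L$, and there are unique $P,P'\in L[T]$ of degree at most one with
$$N(T)=P(T)(T-\lambda^q)(T-\bar y)+P'(T)(T-\mu)(T-x).\tag{5.4}$$
Under either embedding the coefficients of $P$ and $P'$ lie in $\mathcal O$.

In case (a), setting $T=a_i$ in (5.4) gives $P(a_i)\equiv0$, while setting $T=\mu$ gives $P(\mu)\not\equiv0$. So $P$ reduces to a non-zero multiple of $T-a_i$. Therefore $P=\kappa(T-\xi)$ with $\kappa\ne0$, and $\xi\equiv a_i$ under this embedding. If $\xi$ were algebraic over $F$, its minimal polynomial would vanish at $a_i\in F$, and we would have $\xi=a_i$. This cannot hold for both $i=1$ and $i=2$. Hence $\xi$ is transcendental over $F$.

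In case (b), setting $T=a_i$ and $T=\lambda^q$ gives $P'(a_i)\equiv0$ and $P'(\lambda^q)\not\equiv0$. The same reasoning shows that $P'=\kappa'(T-\eta)$ with $\kappa'\ne0$ and $\eta$ transcendental over $F$. Comparison of leading coefficients in (5.4) gives $\kappa+\kappa'=1$. $\square$

## 6. Proofs of the unirationality theorems

*Proof of Theorem 1.3.* Proposition 4.1 embeds the function field of $X_0(N)_K\times_KX_0(N)_K$ in $L$, compatibly with the exchange of the factors. Thus the function field of the symmetric square embeds in $L^\sigma$. Now apply Corollary 5.2. $\square$

*Proof of Theorem 1.2.* Use a rational cusp $c$ to embed $X_0(N)_K$ in $J_K$, and compose with the surjection of Proposition 3.1. This gives a morphism $\varphi:X_0(N)_K\to A$ with $\varphi(c)=0$. Its image $D$ is a geometrically irreducible curve which generates $A_{\bar K}$.

Consider the morphism
$$X_0(N)_K\times_KX_0(N)_K\to A,\qquad(z,z')\mapsto\varphi(z)+\varphi(z').$$
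Its image $D+D$ is irreducible and contains $D$. If it were a curve, we would have $D+D=D$. Then $D$ would be a closed submonoid of $A$, hence a subgroup, and could not generate $A$. So the morphism is surjective. It factors through the symmetric square, and the assertion follows from Theorem 1.3. $\square$

*Proof of Theorem 1.1(i).* By [Sch, 3.2], $X\simeq\mathbb P^1$, and the generic fibers $E$ and $E'$ of $Y$ and $Y'$ are non-isogenous and have the same four places of bad reduction. By the classification [Sch, 4.4, §7 and §9], the pair of fibrations is defined over a finite field. We may therefore assume that $k=\bar{\mathbb F}_p$. Since $E$ and $E'$ are non-isotrivial and non-isogenous, $A=E\times E'$ satisfies the hypotheses of Theorem 1.2. It is the generic fiber of $W\to X$. $\square$

**Remark 6.1.** No parametrization of $W$ can be separable, because $h^0(W,\Omega^3_{W/k})>0$ [Sch, 8.1].

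## 7. Chow groups

*Proof of Theorem 1.1(ii).* Let $\Omega\supset k$ be algebraically closed. By part (i) there is a dense open subset of $W_\Omega$ in which any two closed points lie on a rational curve. Every zero cycle is rationally equivalent to one supported on this subset. Thus $CH_0(W_\Omega)\simeq\mathbb Z$.

By a theorem of Gorchinskiy and Guletskii [Go-Gu, §5], a smooth projective threefold over an algebraically closed field whose zero cycles of degree zero are rationally representable has Chow motive
$$\mathbf 1\oplus M^1\oplus\mathbb L^{\oplus b}\oplus(M^1(B)\otimes\mathbb L)\oplus(\mathbb L^2)^{\oplus b}\oplus M^5\oplus\mathbb L^3.$$
Here $b$ is the second Betti number, $M^1$ and $M^5$ are the Picard and Albanese motives, and $B$ is an abelian variety. For $W$ the summands $M^1$ and $M^5$ vanish, since $W$ is simply connected [Sch, 12.1]. Furthermore $2\dim B=h^3(W,\mathbb Q_l)=0$. $\square$

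*Proof of Theorem 1.1(iii).* By (ii) an element of the kernel is torsion. It therefore suffices to show that, for each prime $l$, the $l$-adic cycle class map is injective on the $l$-primary torsion subgroup $CH^2(W)\{l\}$. On this subgroup it coincides up to sign with the composition
$$CH^2(W)\{l\}\longrightarrow H^3(W,\mathbb Q_l/\mathbb Z_l(2))\longrightarrow H^4(W,\mathbb Z_l(2))$$
of Bloch's map and the Bockstein map, and Bloch's map is injective. For $l\ne p$ these facts are in [CSS], and rest on the Merkurjev-Suslin theorem. For $l=p$ they are in [Gr-Su, III]. See also [ACV, Appendix].

The kernel of the Bockstein map is a quotient of $H^3(W,\mathbb Q_l(2))$. This group is zero by hypothesis when $l\ne p$. When $l=p$ it embeds in $H^3_{\mathrm{cris}}(W)\otimes\mathbb Q$, which vanishes because crystalline and $l$-adic Betti numbers agree [Ka-Me]. $\square$

## 8. Calabi-Yau threefolds and other fiber products

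When $Y$ and $Y'$ are rational, a small resolution of $Y\times_XY'$ is a smooth proper algebraic space with trivial canonical sheaf. Those with $h^3=0$ do not lift to characteristic zero (see [Sch, §§10-11] and [Cy-vS]).

**Corollary 8.1.** *In each of the thirteen characteristics listed in §1, these non-liftable Calabi-Yau spaces are unirational. So are the projective Calabi-Yau threefolds in characteristic $3$ of [Sch, 10.1], including the one fibered in Kummer surfaces which are generically not supersingular.*

*Proof.* Each is birational to a threefold $W$ as in Theorem 1.1, or to the quotient of one by an involution. $\square$

**Remark 8.2.** Neither of the two conditions in the second sentence of Theorem 1.2 can be omitted. If the trace is not zero, the threefold has a non-constant rational map to an abelian variety over $k$.

For the other condition, let $p=11$ and let $Y$ be the elliptic modular surface for $\Gamma_1(5)$. By [De1] the third cohomology of the desingularized self-product $Y\times_XY$ belongs to the weight four cusp form
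$$z\prod_{n\ge1}(1-z^n)^4(1-z^{5n})^4.$$
The coefficient of $z^{11}$ is $32$, so Frobenius has an eigenvalue which is an $11$-adic unit. This is impossible in positive degree on a smooth projective unirational variety [Ek]. On the other hand, [Sch, Table 7.1] contains a fiber product in characteristic $11$ with $h^3=0$ and the same pairs of Kodaira types,
$$\mathrm I_5-\mathrm I_5,\quad \mathrm I_5-\mathrm I_5,\quad \mathrm I_1-\mathrm I_1,\quad \mathrm I_1-\mathrm I_1.$$
That one is unirational by Theorem 1.1. The example also shows that the symmetric square in Theorem 1.3 cannot be replaced by the ordinary square, which dominates $Y\times_XY$.

Our argument does not treat fibrations with additive fibers, such as the one used in [BCCO] to construct a projective non-liftable Calabi-Yau threefold in characteristic $5$.

**Open question 8.3.** Is every desingularized fiber product of rational elliptic surfaces with $h^3=0$ unirational, whether or not the surfaces are semi-stable?
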